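# The Conditional Likelihood Ratio Test Is Inadmissible

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper shows that the conditional likelihood ratio (CLR) test is inadmissible in the Gaussian homoskedastic instrumental variables model with one endogenous regressor whenever the model is over-identified. For every number of instruments $k\ge2$ and every significance level there is an exactly similar, invariant, non-randomized test with strictly higher power against every alternative, at every non-zero strength of the instruments. The same is true of Kleibergen's K test. By contrast, the likelihood ratio test with a fixed critical value above one is admissible, and the CLR test cannot be improved by changes confined to a bounded range of the conditioning statistic. The main proof combines a duality argument with analytic continuation of the conditional critical value function.

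Key words: weak identification, admissibility, similar test, conditional inference

## 1 Introduction

Inference under weak identification often pairs a test statistic with a critical value that depends on a sufficient statistic for the nuisance parameter. The leading example is the CLR test of Moreira (2003) for linear instrumental variables (IV). Andrews and Mikusheva (2016) extended the construction to general moment condition models, where it gives the conditional quasi-likelihood ratio (QLR) test. Conditioning controls size for a wide class of statistics, so the choice among them has to rest on power.

Much of the case for likelihood ratio statistics comes from one model, homoskedastic Gaussian IV with a single endogenous regressor. There the conditional QLR test is the CLR test, which Andrews, Moreira and Stock (2006) found numerically to be close to a power envelope. This finding has been re-examined several times since. To our knowledge it has remained open whether the CLR test has the most basic exact optimality property, admissibility: is there no other valid test that is always at least as powerful and sometimes more powerful?

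We show that there is such a test. For any $k\ge2$ and any level, a similar test has strictly higher power than the CLR test at every alternative with a non-zero first stage. We place no bound on the strength of the instruments or on the distance from the null. We also show that the K test of Kleibergen (2002) is inadmissible. Of the three standard identification-robust tests, therefore, only that of Anderson and Rubin (1949) is admissible in over-identified models.

The failure comes from the way the critical value varies with the conditioning statistic. With a constant critical value larger than one, the same statistic gives an admissible test. Our proof shows that no weighting of the alternatives rationalizes the CLR critical value function, either exactly or along a sequence of weights that drifts toward strong identification.

The result concerns exact optimality. For the CLR test we prove that a dominating test exists but do not give it in closed form. The gain our argument guarantees is extremely small, so there is no conflict with the numerical evidence that the CLR test is nearly optimal.

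Section 2 introduces the model. Section 3 states the main results and relates them to earlier work, and Section 4 describes the construction. Section 5 gives limits to improvement and a class of admissible tests, and Section 6 concludes. Proofs are in the Appendix.

Throughout, $c_\infty$ and $\bar c$ are the $1-\alpha$ quantiles of $\chi^2_1$ and $\chi^2_k$. The letter $C$ denotes positive constants that may change from line to line.

## 2 Linear IV as a conditional testing problem

Consider linear IV with one endogenous regressor, $k$ fixed instruments, and Gaussian reduced-form errors with known positive definite covariance $\Omega$. The standardized reduced-form coefficients are sufficient. They form a $k\times2$ Gaussian matrix $X$ whose rows are independent with covariance $\Omega$, and $EX=\mu(\theta^*,1)$. Here $\theta^*\in\mathbb R$ is the structural parameter and $\mu\in\mathbb R^k$ is the first stage. We test $H_0:\theta^*=\theta_0$ against $H_1:\theta^*\ne\theta_0$.

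This is also the limit problem under the weak-instrument asymptotics of Staiger and Stock (1997). It is the case $g(\theta)=X(1,-\theta)'$ of the limit problem of Andrews and Mikusheva (2016).

With $a_0=(\theta_0,1)'$ and $b_0=(1,-\theta_0)'$, define
$$S=\frac{Xb_0}{\sqrt{b_0'\Omega b_0}},\qquad T=\frac{X\Omega^{-1}a_0}{\sqrt{a_0'\Omega^{-1}a_0}}.$$
These are independent Gaussian vectors with identity covariance, and $ES$ is a positive multiple of $(\theta^*-\theta_0)\mu$. Under the null $T$ is complete and sufficient for $\mu$. The mean of $(S,T)$ has rank at most one, and the means arising under $H_1$ are dense in the set of such matrices. We write $P_0$ and $E_0$ for probability and expectation when $\mu=0$.

A test is a measurable function of $(S,T)$ with values in $[0,1]$. A test $\psi$ *dominates* $\varphi$ if $E\psi\le E\varphi$ throughout $H_0$ and $E\psi\ge E\varphi$ throughout $H_1$, with strict inequality somewhere. A test is *admissible* if no test dominates it.

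Let
$$y=S'S,\qquad q=T'T,\qquad x=(S'T)^2 .$$
The Anderson–Rubin test rejects when $y>\bar c$, and the K test rejects when $x>c_\infty q$. The QLR statistic equals
$$LR=\tfrac12\Big(y-q+\sqrt{(y-q)^2+4x}\Big).$$
For $c>0$ we have $LR>c$ if and only if $x>c(q+c-y)$.

Under the null, given $T$, the variables $x/q$ and $y-x/q$ are independent $\chi^2_1$ and $\chi^2_{k-1}$. The conditional critical value $c(q)$ is therefore the unique solution $c$ of
$$P\Big\{\frac{\chi^2_1}{c}+\frac{\chi^2_{k-1}}{\kappa}\le1\Big\}=1-\alpha,\qquad \kappa=q+c. \tag{1}$$
This representation is familiar from Andrews, Moreira and Stock (2007) and I. Andrews (2016).

We use $\kappa=q+c(q)$ as the conditioning variable and write $c(q)=\gamma(\kappa)$. By (1), $\gamma$ is smooth and non-increasing with values in $[c_\infty,\bar c]$. Thus $q=\kappa-\gamma(\kappa)$ satisfies $dq/d\kappa\ge1$. The CLR test is
$$\varphi_{CLR}=\mathbb I\{x>x_0(y,\kappa)\},\qquad x_0(y,\kappa)=\gamma(\kappa)(\kappa-y).$$

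## 3 Inadmissibility

### 3.1 Main results

**Theorem 1.** *Let $k\ge2$, $\alpha\in(0,1)$ and $\bar q<\infty$. There is a continuous function $x^*(y,q)$, depending only on $(k,\alpha,\bar q)$, such that the test $\psi=\mathbb I\{x>x^*(y,q)\}$ has the following properties:*

*(i) $E[\psi\mid T]=\alpha$ under the null, for every $\mu$;*

*(ii) $E\psi>E\varphi_{CLR}$ for every $\theta^*\neq\theta_0$ and every $\mu\ne0$;*

*(iii) $\psi=\varphi_{CLR}$ unless $q>\bar q$ and $y>q/2$.*

*In particular, the CLR test is inadmissible.*

**Theorem 2.** *Theorem 1 also holds with the K test in place of the CLR test.*

When $k=1$ the three standard tests coincide and are admissible, as follows for example from Theorem 4 below. Hence the CLR test is admissible if and only if the model is just-identified. Theorem 1 has three further consequences.

First, $x^*$ does not depend on $\theta_0$, and inverting $\psi$ gives a confidence set with coverage exactly $1-\alpha$. When $\mu\neq0$ it covers every false value with strictly smaller probability than the CLR confidence set does.

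Second, the improvement survives in large samples with estimated variances and non-Gaussian errors. Let $(\widehat S,\widehat T)$ be feasible versions of $(S,T)$. If they converge in distribution to $(S,T)$, as under weak instruments, then (i) and (ii) carry over to limiting rejection probabilities, because $\psi$ is almost everywhere continuous. If instead $\widehat S=O_p(1)$ and $\|\widehat T\|\to^p\infty$, as under strong instruments and null or local parameter values, then by (iii) the two tests agree with probability tending to one. Thus $\psi$ shares the efficiency of the CLR test under strong identification.

Third, the CLR test is dominated by an admissible test. The level-$\alpha$ tests that are everywhere at least as powerful as $\psi$ form a weak-* compact set. Any member that maximizes average power under a positive density on the parameter space is admissible, since power functions are continuous.

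### 3.2 Relation to the literature

Andrews, Moreira and Stock (2006, 2008) compare the CLR test numerically with power envelopes for invariant tests. Andrews, Marmer and Yu (2019) find designs where it falls short of the two-sided envelope, and prove that it attains the envelope in certain limits; see also Van de Sijpe and Windmeijer (2023). A gap to a pointwise envelope does not imply that any single test does better. Ketz, McCloskey and Scherer (2025) compare the CLR test with one weighted average power (WAP) maximizing test and find the two numerically almost indistinguishable. They list the optimality properties of the K test as unknown. Moreira, Ridder and Sharifvaghefi (2026) show, allowing heteroskedasticity, that the power–size gap of the CLR test can tend to one whenever that of any test can.

The closest work is Chernozhukov, Hansen and Jansson (2009). They prove that a class of WAP-maximizing similar tests, which includes the Anderson–Rubin test, is admissible, and that the CLR test lies in its closure. Montiel Olea (2020) shows that admissible similar tests must maximize WAP in an extended sense. Andrews and Mikusheva (2022) derive WAP-maximizing similar tests for weak GMM. These results do not decide whether the limit found by Chernozhukov, Hansen and Jansson is itself admissible, and Theorem 1 shows that it is not. Fry (2026) gives an inadmissibility example for a test of the same name in a different problem, with constraints on the parameter space.

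Given $T$, the CLR acceptance region is an ellipsoid in $S$. The convexity condition of Birnbaum (1955) and Matthes and Truax (1967) is therefore met and yields no improvement. We rely instead on the classical duality between admissibility and approximate Bayes optimality (Stein (1955)). Our contribution is to show that the dual problem has no solution.

## 4 Construction of the dominating test

### 4.1 Reduction to linear inequalities

Let $\Xi=\{0,1,2,\dots\}\times[0,1]$. For $\xi=(n,\tau)\in\Xi$ put $\sigma=1-\tau$, $\ell=\sigma y+\tau q$ and $\zeta=2\sqrt{\sigma\tau x}$, and define
$$U_\xi=\frac{(\ell+\zeta)^n+(\ell-\zeta)^n}{2},\qquad V_\xi=\tau n\int_{-1}^1(\ell+t\zeta)^{n-1}dt,$$
with $V_{0,\tau}=0$. Both are polynomials in $(y,q,x,\tau)$, and
$$\partial_yU_{n+1,\tau}=(n+1)\sigma U_{n,\tau},\qquad \partial_xU_{n+1,\tau}=(n+1)\sigma V_{n,\tau}. \tag{2}$$
The likelihood ratio of $(y,q,x)$ under any alternative is a positive combination of the $U_\xi$, with $\tau$ indexing the direction of the alternative. Define
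$$N_\xi(y,\kappa,c)=U_\xi-cV_\xi\quad\text{evaluated at } q=\kappa-c,\ \ x=c(\kappa-y).$$
By (2), $N_{n,\tau}(y,\kappa,\gamma(\kappa))$ is proportional to the slope of $U_{n+1,\tau}$ along the boundary of the CLR rejection region at fixed $\kappa$.

We move rejection probability along this boundary. Fix $s=8+2/c_\infty$ and a sufficiently large $\kappa_0>\bar q+\bar c$, and let
$$G=\{(y,\kappa):\kappa>\kappa_0,\ \kappa/2<y<\kappa-1\}.$$
Let $\mathcal H$ be the set of differentiable functions $h$ on $\mathbb R^2$ that vanish outside $G$, satisfy $|h|\le1$ and $\|\nabla h\|\le1$, and have a 1-Lipschitz gradient. For $h\in\mathcal H$ define
$$J_\xi(h)=\iint_G h(y,\kappa)\,N_\xi(y,\kappa,\gamma(\kappa))\,e^{-(s-1)\kappa}\,dy\,d\kappa .$$
We assume $k\geq 2$ in Lemmas 1–4.

**Lemma 1.** *Suppose there are $h\in\mathcal H$ and $\delta>0$ such that*
$$J_{n,\tau}(h)\ge\delta\,\frac{n!}{(s+1)^n}\quad\text{for all }(n,\tau)\in\Xi. \tag{3}$$
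*Then the conclusions of Theorem 1 hold.*

### 4.2 The dual problem

An obstruction to (3) is a weighting of $\Xi$ under which the slopes cancel. For a non-negative measure $\Lambda$ on $\Xi$ write
$$N_\Lambda=\int N_\xi\,d\Lambda,\qquad J_\Lambda=\int J_\xi\,d\Lambda,\qquad \|\Lambda\|=\sup_{t\ge0}e^{-st}\int t^n\,d\Lambda,$$
with $0^0=1$. We exclude such weightings using three properties of the critical value function.

**Lemma 2.** *(i) For some $\kappa_1>0$, $\gamma$ extends to a bounded holomorphic function on a neighborhood of the sector $\mathcal S=\{\kappa\in\mathbb C:|\arg(\kappa-\kappa_1)|\le\pi/4\}$.*

*(ii) There are constants $\gamma_1=(k-1)c_\infty,\gamma_2,\dots$ such that, for every $L$, as $\kappa\to+\infty$,*
$$\gamma(\kappa)=c_\infty+\sum_{l=1}^L\gamma_l\kappa^{-l}+O(\kappa^{-L-1}).$$

*(iii) Let $\kappa_R=16(-1+i)R$. For a sequence $R\to\infty$, $\gamma$ can be continued analytically along a path from $\mathcal S$ to a holomorphic function on the disc $|\kappa-\kappa_R|\le4R$, and $|\gamma|\le e^{-R}$ on this disc.*

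Part (iii) rules out exact cancellation.

**Lemma 3.** *If $0<\|\Lambda\|<\infty$, then $N_\Lambda(y,\kappa,\gamma(\kappa))$ does not vanish identically on $G$.*

Since the parameter space is unbounded, we must also rule out approximate cancellation by weights that drift to infinity. This is the hardest step. It uses the positivity of $\Lambda$ and the fact that $\gamma_1\ne0$.

**Lemma 4.** *There is $y_0<\infty$ with the following property. If $\Lambda$ is finitely supported, $\|\Lambda\|=1$, and the supremum defining $\|\Lambda\|$ is attained at some $t\ge y_0$, then $\sup_{h\in\mathcal H}J_\Lambda(h)>1$.*

A separation argument turns Lemmas 3 and 4 into a solution of (3).

## 5 Limits to improvement

Theorem 1 shows that the CLR test can be improved by changing it only where $q$ is large. Such changes are also necessary.

**Theorem 3.** *If $\psi$ dominates $\varphi_{CLR}$, then $P_0\{\psi\ne\varphi_{CLR},\ q>\bar q\}>0$ for every $\bar q<\infty$.*

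The CLR test rejects for large values of $x+c(q)y$. If the weight on $y$ is held constant, the conclusion of Theorem 1 is reversed.

**Theorem 4.** *Let $k\geq1$ and $c>1$, and let $z(q)$ be a measurable function with $|z|$ bounded by a polynomial. The test that rejects when $x+cy>z(q)$ is admissible.*

Taking $z(q)=c(q+c)$ shows that the test $\mathbb I\{LR>c\}$, which is not similar for $k\ge2$, is admissible. Taking $z(q)$ to be the conditional $1-\alpha$ null quantile of $x+cy$ gives an admissible similar test. It is a conditional linear combination test in the sense of I. Andrews (2016). Since $z(q)/q\to c_\infty$, it is equivalent to the K test under strong identification and local alternatives. Admissibility is thus compatible with exact similarity and asymptotic efficiency.

## 6 Conclusions

This paper shows that the conditional QLR test is inadmissible in the model that is usually cited in its support. An exactly similar test has strictly higher power at all alternatives with a non-zero first stage, and the K test can be improved in the same way. Claims of optimality for the CLR test over the whole parameter space can therefore only be approximate. We do not determine the largest attainable improvement. Admissibility of the conditional QLR test under general heteroskedasticity, with several endogenous regressors, or in particular nonlinear models remains open.

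## 8 Appendix

We use the two-constants theorem (Ransford (1995), Chapter 4) in the following form. Let $F$ be holomorphic near the closure of a bounded domain, with $|F|\le M$ on the domain and $|F|\le Me^{-b}$ on a part of the boundary. Then $|F(z)|\le Me^{-b\beta(z)}$, where $\beta(z)$ is the harmonic measure of that part at $z$.

We also need a growth bound. For complex arguments and $t\in[-1,1]$,
$$|\ell+t\zeta|\le t_0:=\max(|y|,|q|)+|x|^{1/2}.$$
Hence
$$|N_\xi|\le(1+2|c|)(t_0+1)^n,\qquad |N_\Lambda|\le(1+2|c|)\,\|\Lambda\|\,e^{s(t_0+1)}. \tag{4}$$
In particular $N_\Lambda$ is entire in $(y,\kappa,c)$ when $\|\Lambda\|<\infty$.

**Proof of Lemma 1.** Let $f_j$ be the $\chi^2_j$ density. Under $P_0$ the density of $(y,\kappa,x)$ is
$$\varrho=\frac{dq}{d\kappa}\,\frac{f_k(q)}{q}\,f_1(x/q)\,f_{k-1}(y-x/q).$$
Consider the set where $(y,\kappa)$ is in the closure of $G$ and $|x-x_0|\le c_\infty/2$. For $\kappa_0$ large, on this set $x\ge c_\infty/2$, $x/q$ is bounded, and $y-x/q\ge1$. Thus $\varrho$ is continuous there, and
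$$\varrho\ge\kappa^{-C}e^{-(q+y)/2}\ge e^{-2\kappa},\qquad |V_{n,\tau}|\le2n(5\kappa/4)^{n-1}.$$

For $0<\varepsilon\le c_\infty/2$ define $x_\varepsilon(y,\kappa)$ on $G$ by
$$\int_{x_\varepsilon}^{x_0}\varrho\,dx=-\varepsilon e^{-(s-1)\kappa}\,\partial_yh(y,\kappa), \tag{5}$$
and let $x_\varepsilon=x_0$ elsewhere. Then $x_\varepsilon$ is continuous and $|x_\varepsilon-x_0|\le\varepsilon e^{-(s-3)\kappa}$.

Put $\psi=\mathbb I\{x>x_\varepsilon\}$ and $f=\psi-\varphi_{CLR}$. Property (iii) follows from the definition of $G$. The left side of (5) equals $\int f\varrho\,dx$ and the right side integrates to zero in $y$, so $E_0[f\mid q]=0$. By rotation invariance $E_0[f\mid T]=0$. The law of $S$ given $T$ is the same throughout the null, so (i) follows.

To compute $E_0[fU_{n+1,\tau}]$, replace $U_{n+1,\tau}$ by its value at $x=x_0$, apply (5), and integrate by parts in $y$. By (2) the result is $(n+1)\sigma\varepsilon J_{n,\tau}(h)$. Again by (2), the replacement error is at most $(n+1)\sigma$ times
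$$\varepsilon^2\iint_Ge^{-(2s-4)\kappa}\,2n(5\kappa/4)^{n-1}dy\,d\kappa\le\varepsilon^2\frac{n(5/4)^{n}n!}{(2s-4)^{n+1}}\le C\varepsilon^2\frac{n!}{(s+1)^n}.$$
The last step uses $\frac54(s+1)\le\frac{15}{16}(2s-4)$. By (3), one sufficiently small $\varepsilon$ gives $E_0[fU_{n,\tau}]>0$ for all $n\ge1$ and all $\tau<1$.

If $\theta^*\ne\theta_0$ and $\mu\ne0$, the mean of $(S,T)$ is $r\,u(\pm\sqrt\sigma,\sqrt\tau)$ for a unit vector $u$, some $r>0$ and some $\tau<1$. Both $f$ and $P_0$ are invariant under common rotations of $S$ and $T$ and under $S\mapsto-S$. Averaging the likelihood ratio over these transformations gives
$$Ef=e^{-r^2/2}\sum_{n\ge0}\frac{r^{2n}E[\tilde u_1^{2n}]}{(2n)!}\,E_0[fU_{n,\tau}],$$
where $\tilde u$ is uniform on the unit sphere. Termwise integration is valid because $f$ is bounded and $U_{n,\tau}\ge0$ on the sample space. The term $n=0$ vanishes and all others are positive, which proves (ii). $\Box$

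**Proof of Lemma 2.** Put $d=(k-1)/2$, $\omega=\kappa/2$, $u=\sqrt c$ and $u_\infty=\sqrt{c_\infty}$. Let
$$\tilde p(z)=\sqrt{2/\pi}\int_0^1e^{-zt^2/2}dt,\qquad p_0(u)=u\,\tilde p(u^2).$$
Then $\tilde p$ is entire, $|\tilde p(z)|\le e^{|z|/2}$, and $p_0(u)=P\{\chi_1^2\le u^2\}$ for $u\ge0$. Conditioning on $\chi^2_{k-1}=\kappa v$, the probability in (1) is
$$p(u,\omega)=\frac{\omega^d}{\Gamma(d)}\int_0^1p_0(u\sqrt{1-v})\,v^{d-1}e^{-\omega v}dv. \tag{6}$$
This is holomorphic in $u\in\mathbb C$ and $\omega\notin(-\infty,0]$.

Let $|u|\le u_\infty+1$ and $0<\arg\omega\le5\pi/6$, with $|\omega|$ large. Deform $[0,1]$ into the rays $v=t/\omega$ and $v=1+t/\omega$, $t\ge0$, which lie in the lower half-plane. This gives
$$\Gamma(d)\,p=\int_0^\infty t^{d-1}e^{-t}p_0\big(u\sqrt{1-t/\omega}\big)dt-iu\,\omega^{d-3/2}e^{-\omega}\int_0^\infty t^{1/2}e^{-t}(1+t/\omega)^{d-1}\tilde p(-u^2t/\omega)\,dt.$$
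Since $|1+t/\omega|\ge1/2$, replacing $t/\omega$ by zero changes the two integrals by $O(|u|/|\omega|)$ and $O(1/|\omega|)$ respectively. Hence
$$|p(u,\omega)-p_0(u)-uZ|\le\frac{C|u|(1+|Z|)}{|\omega|},\qquad Z=\frac{-i\,\omega^{d-3/2}e^{-\omega}}{\sqrt2\,\Gamma(d)}. \tag{7}$$
By continuity this also holds for $\arg\omega=0$.

(i) By (7) and conjugation symmetry, $p\to p_0$ uniformly as $|\omega|\to\infty$ with $|\arg\omega|\le\pi/3$. Since $p_0'(u_\infty)>0$, Rouché's theorem shows that $p=1-\alpha$ has a unique, simple root near $u_\infty$. This root is holomorphic in $\omega$. It is real for real $\omega$, so its square extends $\gamma$.

(ii) Expanding the integrand of (6) at $v=0$ gives, for real $\omega\to\infty$ and uniformly in $u$ near $u_\infty$,
$$p=\sum_{l=0}^Lp_l(u)\omega^{-l}+O(\omega^{-L-1}),$$
where the $p_l$ are entire and $p_1(u)=-\tfrac d2\,u\,p_0'(u)$. The root of the truncated equation is analytic in $1/\omega$ and differs from the true root by $O(\omega^{-L-1})$. To first order it is $u_\infty(1+d/(2\omega))$. Squaring gives the claim.

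(iii) Let $8R$ be a large multiple of $2\pi$. Let $\operatorname{Re}\omega$ decrease from $24R$ to $-8R$, and determine $\operatorname{Im}\omega=8R+O(1)$ from
$$\operatorname{Im}\omega=8R-\pi/2+(d-3/2)\arg\omega .$$
The right side is a contraction in $\operatorname{Im}\omega$, so this defines a continuous path. Along it (7) applies and $Z$ is real and positive. At the start of the path $2\omega\in\mathcal S$ and $Z=o(1)$.

For $Z\in[0,\infty]$ let
$$H_Z(u)=\frac{p_0(u)-(1-\alpha)+uZ}{1+Z},\qquad H_\infty(u)=u.$$
On $[0,u_\infty]$ the derivative of $H_Z$ is bounded below by a positive constant. So $H_Z$ has a unique zero $u_Z$ there, which moves continuously from $u_\infty$ to $0$ as $Z$ goes from $0$ to $\infty$. The second derivatives are uniformly bounded on compact sets. Hence there is $r\in(0,1)$, not depending on $Z$, such that $|H_Z(u)|\ge|u-u_Z|/C$ for complex $u$ with $|u-u_Z|\le r$.

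By (7) and Rouché's theorem, at each point of the path $p=1-\alpha$ has exactly one root within $r$ of $u_Z$. This root is simple and lies within $O(1/R)$ of $u_Z$. These roots continue the root of part (i) analytically along the path.

The path ends inside the disc $|\omega-8(-1+i)R|\le2R$. On this disc $\arg\omega<5\pi/6$ and $|Z|\ge e^{5R}$, so (7) gives
$$\frac{p-(1-\alpha)}{Z}=u+O(|u|/R)+O(e^{-5R}).$$
Thus throughout the disc there is a unique root with $|u|<r$, and it is simple and $O(e^{-5R})$. It agrees with the continued root at the end of the path. Its square is the required continuation. $\Box$

**Proof of Lemma 3.** Suppose $N_\Lambda(y,\kappa,\gamma(\kappa))=0$ on $G$. Since $N_\Lambda$ is entire, this identity extends to all $y\in\mathbb C$, and then to every analytic continuation of $\gamma$. In particular it holds on the discs of Lemma 2(iii).

Let $F(y,q)=\int(\sigma y+\tau q)^nd\Lambda$. This function is entire, and $|F|\le\|\Lambda\|e^{s\max(|y|,|q|)}$. Expanding $U_\xi$ and $V_\xi$ in powers of $\zeta^2=4\sigma\tau x$ gives the absolutely convergent series
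$$N_\Lambda=\sum_{j\ge0}\frac{(4x)^j}{(2j)!}(\partial_y\partial_q)^jF-2c\sum_{j\ge0}\frac{(4x)^j}{(2j+1)!}\partial_q(\partial_y\partial_q)^jF. \tag{8}$$

Let $M(r)$ be the maximum of $|F|$ over $|y|\le r$, $|q-\kappa_R|\le r$. Take a point $(y,q)$ of this set, with $r\le3R$. By Rouché's theorem, $q=\kappa-\gamma(\kappa)$ for some $\kappa$ in the disc of Lemma 2(iii). So (8) vanishes for some $c$ and $x$ with $|c|+|x|\le CRe^{-R}$.

The first term of (8) is $F(y,q)$. We bound the others by Cauchy's inequalities on discs of radius 2, using $(j!)^2\le(2j)!$ and $j!(j+1)!\le(2j+1)!$. For large $R$ this gives
$$|F(y,q)|\le\frac{|x|+|c|}{1-|x|}\,M(r+2)\le e^{-R/2}M(r+2).$$
Iterating $\lfloor R\rfloor$ times and using $M(48R)\le e^{CR}$, we obtain $M(R)\le e^{-R^2/3}$.

Now $|1-\kappa_R|\le24R$. Hadamard's three-circles theorem for $F(1,\cdot)$, with center $\kappa_R$ and radii $R$, $24R$, $48R$, yields
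$$|F(1,1)|\le M(R)^{\beta}M(48R)^{1-\beta},\qquad\beta=\log2/\log48.$$
The right side tends to zero as $R\to\infty$. But $F(1,1)=\Lambda(\Xi)>0$, a contradiction. $\Box$

**Proof of Lemma 4.** Suppose the lemma fails. Then there is a sequence of finitely supported measures $\Lambda$ with $\|\Lambda\|=1$, attained at points $y\to\infty$, and with $|J_\Lambda(h)|\le1$ for all $h\in\mathcal H$. (Note that $\mathcal H=-\mathcal H$.) We suppress the index of the sequence, and no constant depends on it.

Define a probability measure $\nu$ and a function $\mathcal N$ by
$$d\nu=y^ne^{-sy}d\Lambda,\qquad \mathcal N(\kappa)=e^{-sy}N_\Lambda(y,\kappa,\gamma(\kappa))=\int y^{-n}N_\xi(y,\kappa,\gamma(\kappa))\,d\nu .$$
By (4) and Lemma 2(i), for $\kappa\in\mathcal S$ with $|\kappa|\le2y$ and complex $y'$ with $|y'-y|\le2$,
$$|N_\Lambda(y',\kappa,\gamma(\kappa))|\le\exp\{s\max(y,|\kappa|)+C\sqrt y\}. \tag{9}$$

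*Step 1: $\mathcal N$ is negligible on $[y^{4/5},y]$.* Fix a real $\kappa\in[y+3,3y/2]$ and let
$$\tilde N(y',\kappa')=N_\Lambda(y',\kappa',\gamma(\kappa'))e^{-(s-1)\kappa'}.$$
By (9) and Cauchy's inequalities, $\|\nabla\tilde N\|\le e^{\kappa+C\sqrt y}$ within distance one of $(y,\kappa)$.

Rescaling a fixed smooth bump gives a non-negative $h\in\mathcal H$ supported within $r=e^{-\kappa/5}$ of $(y,\kappa)$, with $\iint h\ge r^4/C$. Since $|\iint h\tilde N|\le1$, we have $|\tilde N(y,\kappa)|\le Cr^{-4}+re^{\kappa+C\sqrt y}$. Therefore
$$|\mathcal N(\kappa)|\le\exp\{s(\kappa-y)-y/5+C\sqrt y\},\qquad y+3\le\kappa\le3y/2. \tag{10}$$

Let $\beta\in(0,1)$ be the minimum over $|z|\le3/4$ of the harmonic measure of the slit $[1/4,1/2]$ in the slit unit disc. Put $\eta=\beta/(40s)$. On the disc $|\kappa-y|\le4\eta y$, (9) gives $|\mathcal N|\le e^{4s\eta y+C\sqrt y}$. On the slit $[y+\eta y,y+2\eta y]$, (10) improves this bound by the factor $e^{-y/5}$. By the two-constants theorem,
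$$|\mathcal N(\kappa)|\le\exp\{-\beta y/10+C\sqrt y\},\qquad|\kappa-y|\le3\eta y.$$

Next consider the sector $\kappa=\kappa_1+(y-\kappa_1)z$, with $|z|<1$ and $|\arg z|<\pi/4$. There $|\mathcal N|\le e^{C\sqrt y}$ by (9), and the last display applies on the arc $|z|=1$, $|\arg z|\le\eta$. At real $z\in(0,1)$ the harmonic measure of this arc is at least $z^2/C$. To see this, map the sector onto a half-disc by $z\mapsto z^2$ and apply Hopf's lemma. The two-constants theorem now gives
$$|\mathcal N(\kappa)|\le\exp\{C\sqrt y-y^{3/5}/C\},\qquad y^{4/5}\le\kappa\le y. \tag{11}$$

*Step 2: restriction to $n$ of order $y$.* For $\kappa$ as in (11), put $B=y-\kappa$ and $c=\gamma(\kappa)$. Then $\ell=y-\tau(B+c)\in[0,y]$, and $\zeta=2i\sqrt{\sigma\tau cB}$ is imaginary. For large $y$ and $t\in[-1,1]$,
$$|\ell+t\zeta|^2\le y^2-y\tau B+4c\tau B\le y^2e^{-\tau B/(2y)}.$$
Consequently
$$|y^{-n}N_\xi|\le(1+2\bar c\,n/y)\exp\{-(n-1)_+\,\tau B/(4y)\}. \tag{12}$$

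Let $\Xi_y=\{\xi:sy/2\le n\le2sy\}$. Since $\|\Lambda\|=1$, we have $\int t^nd\nu\le e^{sy(t-1)}$ for all $t\ge0$. Taking $t=1/2$ and $t=2$ shows that the $\nu$-integral of $1+n$ over the complement of $\Xi_y$ is exponentially small in $y$. By (11) and (12), for every fixed $j$,
$$\sup_{y^{4/5}\le\kappa\le y}\Big|\int_{\Xi_y}y^{-n}N_\xi(y,\kappa,\gamma(\kappa))\,d\nu\Big|=O(y^{-j}). \tag{13}$$

*Step 3: $\nu$ must put mass on $\tau=O(1/y)$.* For $\xi\in\Xi_y$ let
$$I_\xi=\int_0^{y/2}B^{1/2}\,y^{-n}N_\xi\big(y,y-B,\gamma(y-B)\big)\,dB .$$
By (12), $|I_\xi|\le Cy^{3/2}$. We claim that there is a constant $A$ such that
$$\tau^{3/2}I_\xi\le-1/C\quad\text{whenever }\xi\in\Xi_y\text{ and }\tau y\ge A. \tag{14}$$

To see this, take any sequence with $\tau y\to\infty$. Pass to a subsequence along which $\tau$ converges and $n/y\to a\in[s/2,2s]$, and use $\tau,\sigma$ for the limits as well. Substitute $v=\tau B$. For fixed $v$,
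$$\big((\ell+t\zeta)/y\big)^n\to\exp\{-a(v+\tau c_\infty)+itb\sqrt v\},\qquad b=2a\sqrt{\sigma c_\infty}.$$
By (12) the integrand is dominated by $Cv^{1/2}e^{-v/2}$, so
$$\tau^{3/2}I_\xi\to e^{-a\tau c_\infty}\int_0^\infty v^{1/2}e^{-av}\Big[\cos(b\sqrt v)-2ac_\infty\tau\,\frac{\sin(b\sqrt v)}{b\sqrt v}\Big]dv .$$
Against $v^{1/2}e^{-av}$, the function $\sin(b\sqrt v)/(b\sqrt v)$ integrates to $\frac{\sqrt\pi}2a^{-3/2}e^{-b^2/(4a)}$. The function $\cos(b\sqrt v)$ integrates to $1-b^2/(2a)$ times the same quantity. Since $b^2/(2a)=2a\sigma c_\infty$ and $\sigma+\tau=1$, the limit equals
$$\frac{\sqrt\pi}{2}\,a^{-3/2}e^{-ac_\infty}(1-2ac_\infty).$$
As $2ac_\infty\ge sc_\infty>2$, this is negative and bounded away from zero. This proves (14).

By (13), $\int_{\Xi_y}I_\xi\,d\nu\to0$. Put $m=\nu(\Xi_y\cap\{\tau y<A\})$. Then (14) gives
$$\int_{\Xi_y\cap\{\tau y\ge A\}}\tau^{-3/2}d\nu\le Cy^{3/2}m+o(1).$$
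The left side is at least $1-m-o(1)$. It follows that
$$m\ge y^{-3/2}/C,\qquad\int_{\Xi_y}(1+\tau y)^{-3/2}d\nu\le Cm. \tag{15}$$

*Step 4: a non-zero analytic limit.* For complex $|z|<1/4$ and $|c|<c_\infty+1$ define
$$W_y(z,c)=\frac1m\int_{\Xi_y}y^{-n}N_\xi(y,zy,c)\,d\nu .$$
In this integrand $|q|\le y/2$ and $|x|\le Cy$. Writing $v=\tau y$, we have $|\ell+t\zeta|\le y-v/2+C\sqrt v$. Hence on $\Xi_y$,
$$|y^{-n}N_\xi|\le Ce^{-v/2+C\sqrt v}\le C(1+v)^{-3/2}.$$
By (15) the holomorphic functions $W_y$ are uniformly bounded. Moreover
$$W_y(0,0)=\frac1m\int_{\Xi_y}(1-\tau)^nd\nu\ge(1-A/y)^{2sy}\to e^{-2sA}.$$
By Montel's theorem, along a subsequence $W_y$ converges locally uniformly to a function $W$ with $W(0,0)\ne0$. So $W(0,\cdot)$ vanishes at $c_\infty$ to some finite order $D\ge0$.

Let $w_{ij}(y)$ be the Taylor coefficients of $W_y$ at $(0,c_\infty)$. Each of them converges. We have $w_{0j}(y)\to0$ for $j<D$, and $w_{0D}(y)\to w\ne0$.

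*Step 5: contradiction.* Let $\kappa=y^{4/5}t$ with $t\in[1,2]$. By (13) and (15), $W_y(\kappa/y,\gamma(\kappa))$ is smaller than any power of $1/y$, uniformly in $t$. On the other hand, Taylor's theorem and Lemma 2(ii) with $L=4D+1$ give
$$W_y(\kappa/y,\gamma(\kappa))=\sum_{i+j\le L}w_{ij}(y)\,y^{-i}\kappa^i\Big(\sum_{l=1}^L\gamma_l\kappa^{-l}\Big)^j+o(y^{-4D/5}).$$

The sum is a Laurent polynomial in $\kappa$ with exponents in a fixed finite range. Consider its coefficient on $\kappa^{-D}$. Terms with $i\ge1$ contribute $O(1/y)$. Terms with $i=0$ contribute $o(1)$ if $j<D$ and nothing if $j>D$. The coefficient therefore tends to $w\gamma_1^D$, which is non-zero because $k\ge2$.

As a Laurent polynomial in $t$, the sum thus has coefficient $(w\gamma_1^D+o(1))y^{-4D/5}$ on $t^{-D}$. All norms on a finite-dimensional space are equivalent, so its supremum over $[1,2]$ is at least $y^{-4D/5}/C$. This is a contradiction. $\Box$

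**Proof of Theorem 1.** The set $\mathcal H$ is convex. By the Arzelà–Ascoli theorem it is compact under locally uniform convergence of $h$ and $\nabla h$. Each $J_\xi$ is linear, and continuous by dominated convergence. Let $\delta_0$ be the infimum of $\max_{h\in\mathcal H}J_\Lambda(h)$ over finitely supported $\Lambda$ with $\|\Lambda\|=1$. We first show that $\delta_0>0$.

If not, there are such measures $\Lambda_j$ with $\max_h|J_{\Lambda_j}(h)|\to0$. The supremum defining $\|\Lambda_j\|$ is attained at some $t_j$, and by Lemma 4 the $t_j$ are eventually below $y_0$. Also $\Lambda_j(\{n\}\times[0,1])\le(es/n)^n$ for $n\ge1$, and the mass at $n=0$ is at most one. Pass to a subsequence along which $t_j$ converges and $\Lambda_j$ converges weakly to some $\Lambda$ on each $\{n\}\times[0,1]$.

The bound on the masses shows that $\int t^nd\Lambda_j\to\int t^nd\Lambda$ locally uniformly in $t$, so $\|\Lambda\|=1$. Together with (4), it also shows that $N_{\Lambda_j}\to N_\Lambda$ pointwise and locally boundedly. Hence $J_\Lambda(h)=0$ for all compactly supported $h\in\mathcal H$. So $N_\Lambda(y,\kappa,\gamma(\kappa))=0$ on $G$, contradicting Lemma 3.

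For any finitely supported $\Lambda$,
$$\int\frac{n!}{(s+1)^n}\,d\Lambda=(s+1)\int_0^\infty e^{-(s+1)t}\int t^n\,d\Lambda\,dt\le(s+1)\|\Lambda\|.$$
Put $\delta=\delta_0/(s+1)$ and $\Delta_\xi(h)=J_\xi(h)-\delta\,n!/(s+1)^n$. Then for every finitely supported $\Lambda$ some $h\in\mathcal H$ satisfies $\int\Delta_\xi(h)\,d\Lambda\ge0$.

Given $\xi_1,\dots,\xi_j$, the compact convex set $\{(\Delta_{\xi_i}(h))_{i\le j}:h\in\mathcal H\}$ must meet the non-negative orthant. Otherwise a strictly separating hyperplane would give non-negative weights $\Lambda$ with $\int\Delta_\xi(h)\,d\Lambda<0$ for all $h$. The closed sets $\{h:\Delta_\xi(h)\ge0\}$ therefore have the finite intersection property. By compactness they have a common element, which satisfies (3). Lemma 1 completes the proof. $\Box$

**Proof of Theorem 2.** Repeat the proof of Lemma 1 with $\kappa=q$ and $x_0=c_\infty q$. The bounds on $\varrho$ and $V_\xi$ continue to hold. Since $x_0$ no longer depends on $y$, the function $N_\xi$ is replaced by $U_\xi$, and on $G$ we have $U_\xi\ge\ell^n\ge y^n$.

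Take any non-negative $h\in\mathcal H$ that is bounded away from zero on $\{\kappa\ge\kappa_0+3,\ \kappa-3\le y\le\kappa-2\}$. Then
$$J_{n,\tau}(h)\ge\frac1C\int_{\kappa_0}^\infty t^ne^{-(s-1)t}dt\ge\frac1C\,\frac{n!}{(s-1)^n},$$
so (3) holds. $\Box$

The last two proofs share an observation. Suppose $\psi$ dominates a non-randomized test $\varphi$, and let $f=\psi-\varphi$. By continuity, $Ef\ge0$ whenever the mean of $(S,T)$ has rank at most one. Hence $Ef=0$ throughout the null, and completeness gives $E_0[f\mid T]=0$. In addition, $f\le0$ where $\varphi$ rejects and $f\ge0$ where it accepts.

**Proof of Theorem 3.** The argument adapts the use of distant alternatives in Stein (1956). Suppose that $q^*$, the essential supremum of $q$ on $\{f\ne0\}$, is finite. Let $Q=(S,T)'(S,T)$ and $v=(\sin\vartheta,\cos\vartheta)'$.

We have $E_0[fe^{\mu'(S,T)v}]\ge0$ for all $\mu$. Averaging over $\mu\sim N(0,2tI_k)$ gives
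$$E_0[f^-e^{tv'Qv}]\le E_0[f^+e^{tv'Qv}]\quad\text{for all }t>0.$$
The right side is finite because $f^+$ has bounded support. Taking $v=(1,0)'$ shows that $E_0[|f|e^{ty}]<\infty$ for all $t$. Since also $|v'Qv-q|\le C(y+q)\sin\vartheta$ for $\vartheta\in(0,\pi)$, the integrals below converge absolutely.

The eigenvalues of $Q$ are $q+LR$ and $q-b$ for some $b\in[0,q]$. We claim that almost surely
$$\int_0^\pi\frac{e^{tv'Qv}-e^{tq}}{\sin\vartheta}\,d\vartheta=e^{tq}\big[\Psi(t\,LR)+\Psi(-tb)\big],\qquad\Psi(u)=\int_0^1\frac{e^{uz}-1}{z\sqrt{1-z}}\,dz .$$
By symmetry assume the leading eigenvector has angle $\vartheta_1\in(0,\pi/2)$. On $(0,2\vartheta_1)$, pair the angles $\vartheta_1\pm\epsilon$ and substitute $\sin\epsilon=\sqrt{1-z}\,\sin\vartheta_1$. Then $v'Qv=q+z\,LR$ and
$$\Big(\frac1{\sin(\vartheta_1+\epsilon)}+\frac1{\sin(\vartheta_1-\epsilon)}\Big)|d\epsilon|=\frac{2\sin\vartheta_1\cos\epsilon\,|d\epsilon|}{\sin^2\vartheta_1-\sin^2\epsilon}=\frac{dz}{z\sqrt{1-z}}.$$
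The interval $(2\vartheta_1,\pi)$ is centered at the other eigenvector. The same substitution there gives $v'Qv=q-zb$, which proves the claim.

Since $E_0[f\mid T]=0$, we may subtract functions of $q$, and obtain
$$E_0\Big[fe^{tq}\big(\Psi(t\,LR)-\Psi(tc(q))+\Psi(-tb)\big)\Big]\ge0 .$$
For $u\ge0$ we have $|\Psi(-u)|\le2u$ and $\Psi'(u)\ge e^{u/2}$. Using the sign pattern of $f$ and dividing by $t$,
$$e^{tc_\infty/4}\,E_0\Big[|f|\,e^{tq}\min\{|LR-c(q)|,\,c_\infty/2\}\Big]\le2q^*e^{tq^*}.$$
The event $\{f\ne0,\ q>q^*-c_\infty/8,\ LR\neq c(q)\}$ has positive probability. So the left side is at least $e^{t(q^*+c_\infty/8)}/C$, which is a contradiction for large $t$. $\Box$

**Proof of Theorem 4.** We use the standard argument for locally best tests. Suppose $\psi$ dominates the stated test. When $(S,T)$ has mean $(\varepsilon\mu,\mu)$, the value of $Ef$ is non-negative and vanishes at $\varepsilon=0$. Its second derivative there is non-negative, so, using $E_0[f\mid T]=0$,
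$$E_0\big[f\,(S'\mu)^2e^{T'\mu-\|\mu\|^2/2}\big]\ge0 .$$
Averaging over $\mu\sim N(0,I_k/(c-1))$ gives $E_0[f(x+cy)e^{q/(2c)}]\ge0$. Since $c>1$, the function $z(q)e^{q/(2c)}$ is integrable and may be subtracted:
$$E_0\big[f\,(x+cy-z(q))\,e^{q/(2c)}\big]\ge0 .$$
The integrand is non-positive, and $x+cy\ne z(q)$ almost surely. Hence $f=0$ almost surely, contradicting domination. $\Box$
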